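\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\gep}{\varepsilon}

\title[Large deviations of the current of a confined tracer]{A short proof of the large deviations principle for the current of a confined tracer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a free particle bouncing between two thermal walls. Lefevere, Mariani and Zambotti proved that its average energy current satisfies a large deviations principle, with a rate function containing affine pieces. We first give a short and self-contained proof of their theorem. A single argument covers the affine and the strictly convex parts, and the cumulant generating function comes out as a by-product. Next we obtain the scaling limit of the rate function from a first order expansion, and correct its expression for currents flowing from the cold wall to the hot one.
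\end{abstract}
\maketitle

\section{Introduction}

The {\it confined tracer} of Lefevere and Zambotti \cite{LZ} is a model of heat transport in collisional dynamics. A particle travels ballistically between two walls, and each wall sends it back with a fresh random speed whose law depends on the temperature of that wall. Lefevere, Mariani and Zambotti \cite[Theorem 3.4]{LMZ} proved a large deviations principle for the energy carried across the interval per unit of time, and studied the rate function close to equilibrium. Our purpose is to give a simpler proof of these results.

The principle is Theorem \ref{main} below. For walls of mean temperature $T$, a small temperature difference $\gep\tau$ and a small current $\gep j$, the rate function divided by $\gep^2$ converges to
\begin{equation}\label{G}
\cG(j,\tau,T):=
\begin{cases}
\dfrac{(j-\kappa_T\tau)^2}{4\kappa_T T^2} & \text{if } |j|\geq\kappa_T|\tau|,\\[3mm]
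0 & \text{if } |j|<\kappa_T|\tau| \text{ and } j\tau\geq0,\\[1mm]
-\dfrac{j\tau}{T^2} & \text{if } |j|<\kappa_T|\tau| \text{ and } j\tau<0,
\end{cases}
\end{equation}
where $\kappa_T:=(T/2\pi)^{1/2}$. For $j\tau<0$ this differs from the expression printed in \cite{LMZ}, for a reason explained at the end of Section \ref{sec:scaling}.

The affine pieces put the lower bound beyond the reach of the G\"artner-Ellis theorem. The proof in \cite{LMZ} starts from the cumulant generating function computed in \cite{LZ}, checks that it is steep, and applies G\"artner-Ellis where the rate is strictly convex. Each affine piece is then handled by estimating the entropy of a family of laws that concentrate on small speeds. General results on renewal processes came later. The paper \cite{LMZ3} covers bounded rewards, and \cite{BM} assumes an exponential moment for the waiting times; neither condition holds here. The closest work is that of Zamparo \cite{Z1}, which treats arbitrary i.i.d.\ pairs of waiting times and rewards. It rests on a sharp form of Cram\'er's theorem for the pairs, a lower semicontinuous regularization and a minimax theorem, and the rate is identified as a Legendre transform in a further step \cite[Proposition 2.1]{Z2}. To apply it to the tracer, one would also have to control the unbounded energy of the last, unfinished round trip.

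Our proof goes as follows. We write the rate at $j$ as the maximum of a linear function over a convex subset of the plane. The first order condition at a maximizer (Lemma \ref{tilt}) provides an exponential tilt and a number of round trips. Under this tilt, these round trips carry the required energy within the available time. One very slow crossing, whose cost is only polynomial, then freezes the current. Since the number of round trips is deterministic, the weak law of large numbers is the only limit theorem we need. We use no renewal theory, no general large deviations theorem and no prior knowledge of the cumulant generating function.

Several ingredients are borrowed. The role of slow particles was discovered in \cite{LMZ,LMZ2}, and a fixed number of renewals followed by one long waiting time is used in the lower bound of \cite{Z1}. The geometric series in our upper bound appears in Chi \cite[Section 6]{Chi}, and formulae like \eqref{f} appear in \cite{Chi,LZ,Z2}. The change of measure is Cram\'er's classical one, and Lemma \ref{tilt} is an instance of the Karush-Kuhn-Tucker conditions. The simplification comes from letting these conditions select the trajectory, for all nonzero currents at once.

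\section{The confined tracer}

We fix the temperatures $T_L=1/\beta_L>0$ and $T_R=1/\beta_R>0$ of the walls located at $0$ and $1$, and set
\[
\phi_\beta(dv):=\beta\, v\, e^{-\beta v^2/2}\,dv,\qquad v>0.
\]
The particle starts from any given position in $[0,1]$ with any given velocity $p_0\neq0$, and first hits a wall at a deterministic time $S_0\geq0$. Its $k$-th subsequent crossing has direction $\sigma_k:=(-1)^k\,{\rm sign}(p_0)$ and speed $v_k$. The speeds are independent, and $v_k$ has law $\phi_{\beta_L}$ if $\sigma_k=1$ and law $\phi_{\beta_R}$ if $\sigma_k=-1$. The energy carried by the first $k\geq 0$ crossings and their total duration are
\[
W_k:=\frac12\sum_{i=1}^k\sigma_i v_i^2,\qquad D_k:=\sum_{i=1}^k\frac1{v_i}.
\]
The time-integrated current is
\[
J[0,t]:=W_{N_t},\qquad N_t:=\#\{k\geq1:\ S_0+D_k\leq t\}.
\]

We call {\it round trips} the vectors $(W_{2n}-W_{2n-2},D_{2n}-D_{2n-2})$, $n\geq1$. They are independent copies of $(W_2,D_2)$, and
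\begin{equation}\label{means}
\E(W_2)=T_L-T_R,\qquad \E(D_2)=\sqrt{\pi\beta_L/2}+\sqrt{\pi\beta_R/2}=:\kappa^{-1}.
\end{equation}
In particular $N_t$ is a.s.\ finite. Since $\phi_\beta(]0,1/t[)=1-e^{-\beta/(2t^2)}$, there exists $c>0$ such that
\begin{equation}\label{slow}
\bbP(v_k<1/t)\geq c\,t^{-2},\qquad k\geq1,\quad t\geq1.
\end{equation}

\section{Large deviations of the current}

\subsection{Generating function of a round trip}
For $\lambda\in\R$ and $\eta\geq0$ we set
\begin{equation}\label{F}
F(\lambda,\eta):=\E\left(e^{\lambda W_2-\eta D_2}\right)
=\beta_L\beta_R\,C(\beta_L-\lambda,\eta)\,C(\beta_R+\lambda,\eta),
\end{equation}
where
\[
C(x,\eta):=\int_0^{+\infty}v\,e^{-\eta/v-xv^2/2}\,dv.
\]
The integral is finite exactly when $x>0$. It is of class $C^1$ on $]0,+\infty[\,\times[0,+\infty[$, boundary $\eta=0$ included, because the partial derivatives of the integrand are dominated by $(1+v^3)e^{-xv^2/2}$. Therefore:
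\begin{enumerate}
\item $F(\lambda,\eta)$ is finite if and only if $\lambda\in\Lambda:=\,]-\beta_R,\beta_L[$. On $\Lambda\times[0,+\infty[$, $F$ is of class $C^1$ and can be differentiated under the expectation.
\item For $\lambda\in\Lambda$, $F(\lambda,\eta)$ decreases strictly to $0$ as $\eta\uparrow+\infty$.
\item On $\R\times[0,+\infty[$, $F$ is convex and, by Fatou's lemma, lower semicontinuous.
\end{enumerate}
It follows that
\[
K:=\{(\lambda,\eta)\in\R\times[0,+\infty[\ :\ F(\lambda,\eta)\leq1\}
\]
is closed and convex, contains the origin, and is the epigraph of
\begin{equation}\label{f}
f(\lambda):=\inf\{\eta\geq0:\ F(\lambda,\eta)\leq1\},\qquad \inf\emptyset:=+\infty.
\end{equation}
Thus $f$ is nonnegative, convex, lower semicontinuous, and finite exactly on $\Lambda$. We take \eqref{f} as the definition of $f$. That it is the cumulant generating function of the current will be part of Theorem \ref{main}.

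\subsection{The Legendre transform}
Let
\begin{equation}\label{I}
I(j):=\sup_{\lambda\in\R}\{\lambda j-f(\lambda)\}=\sup_{(\lambda,\eta)\in K}\{\lambda j-\eta\},\qquad j\in\R.
\end{equation}
This function is convex and satisfies $0\leq I(j)\leq\max(\beta_L,\beta_R)\,|j|$, so it is continuous and $I(0)=0$. Its sublevel sets are compact, since $f$ is finite near $0$. The following lemma is the key to the lower bound.

\begin{lemma}\label{tilt}
Let $j\neq0$. The supremum over $K$ in \eqref{I} is attained, and every maximizer $(\lambda,\eta)$ satisfies $F(\lambda,\eta)=1$. Moreover, setting
\[
\bar W:=\E\left(W_2\,e^{\lambda W_2-\eta D_2}\right),\qquad
\bar D:=\E\left(D_2\,e^{\lambda W_2-\eta D_2}\right)>0,
\]
there exists $\alpha\in\,]0,1]$ such that
\begin{equation}\label{kkt}
j=\alpha\,\bar W/\bar D,\qquad \alpha\eta=\eta.
\end{equation}
\end{lemma}

\begin{proof}
The part of $K$ where $\lambda j-\eta\geq0$ is nonempty and closed. It is bounded, since there $\lambda\in\Lambda$ and $0\leq\eta\leq\lambda j$. Hence a maximizer $(\lambda,\eta)$ exists. We have $F(\lambda,\eta)=1$, for otherwise we could increase $\lambda j$ by moving $\lambda$ slightly, without leaving $K$.

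Take $a\in\{-1,1\}$ and $b>a\bar W/\bar D$, with the additional requirement $b\geq0$ if $\eta=0$. As $h\downarrow0$,
\[
F(\lambda+ha,\eta+hb)=1+h\,(a\bar W-b\bar D)+o(h).
\]
So $(\lambda+ha,\eta+hb)\in K$ for small $h>0$, and maximality gives $aj\leq b$. We now take the infimum over $b$. If $\eta>0$ we find $aj\leq a\bar W/\bar D$ for both signs $a$, which is \eqref{kkt} with $\alpha=1$. If $\eta=0$, the choice $a={\rm sign}(j)$ gives $0<|j|\leq\max(a\bar W/\bar D,0)$, so that $\alpha:=j\bar D/\bar W$ lies in $]0,1]$.
\end{proof}

We also recover the shape of $I$ found in \cite[Lemma 3.3]{LMZ}. It plays no part in the proof of Theorem \ref{main}.

\begin{lemma}\label{shape}
Suppose $T_L\geq T_R$ and set $j^*:=\kappa(T_L-T_R)$. Then
\begin{enumerate}
\item $I(j)=I(-j)+(\beta_L-\beta_R)j$ for all $j\in\R$ (Gallavotti-Cohen symmetry);
\item $I(j)=0$ on $[0,j^*]$ and $I(j)=(\beta_R-\beta_L)|j|$ on $[-j^*,0]$;
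\item $I$ is strictly convex on $]-\infty,-j^*]$ and on $[j^*,+\infty[$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{F}, $K$ is invariant under $\lambda\mapsto\beta_L-\beta_R-\lambda$. This gives (1), and reduces (2) and (3) to $j\geq0$. Jensen's inequality and \eqref{means} yield $\lambda j^*-\eta\leq\kappa\log F(\lambda,\eta)\leq0$ on $K$. Hence $I(j^*)=0$, and (2) follows by convexity.

Suppose that $I$ is affine on $[j_1,j_2]$, with $j^*<j_1<j_2$. A maximizer $(\lambda,\eta)$ for the midpoint is then a maximizer for both $j_1$ and $j_2$, so \eqref{kkt} forces $\eta=0$. As $C(x,0)=1/x$, the equation $F(\lambda,0)=1$ gives $\lambda\in\{0,\beta_L-\beta_R\}$. Since $\lambda j_1=I(j_1)\geq0$, we get $\lambda=0$. But then $\bar W/\bar D=j^*<j_1$, which contradicts \eqref{kkt}.
\end{proof}

\subsection{The large deviations principle}
We can now prove the main result.

\begin{theorem}\label{main}
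For all $T_L,T_R>0$ and all initial data, the law $\mu_t$ of $J[0,t]/t$ satisfies a large deviations principle with speed $t$ and good rate function $I$. That is, for every closed $A\subseteq\R$ and every open $O\subseteq\R$,
\begin{equation}\label{upper}
\varlimsup_{t\to+\infty}\frac1t\log\mu_t(A)\leq-\inf_A I,
\end{equation}
\begin{equation}\label{lower}
\varliminf_{t\to+\infty}\frac1t\log\mu_t(O)\geq-\inf_O I.
\end{equation}
Moreover, $I$ is the Legendre transform of the cumulant generating function:
\begin{equation}\label{cgf}
\lim_{t\to+\infty}\frac1t\log\E\left(e^{\lambda J[0,t]}\right)=f(\lambda),\qquad\lambda\in\R.
\end{equation}
\end{theorem}

\begin{proof}
{\it Proof of \eqref{upper}.} Let $\lambda\in\Lambda$ and $\eta>f(\lambda)$, so that $F(\lambda,\eta)<1$. Using $D_{N_t}\leq t$ and summing separately over even and odd $k$,
\[
\E\left(e^{\lambda J[0,t]}\right)\leq e^{\eta t}\sum_{k\geq0}\E\left(e^{\lambda W_k-\eta D_k}\right)
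=e^{\eta t}\,\frac{1+\E\left(e^{\lambda W_1-\eta D_1}\right)}{1-F(\lambda,\eta)}.
\]
The last fraction is finite and does not depend on $t$. Letting $t\to+\infty$ and then $\eta\downarrow f(\lambda)$, we obtain
\begin{equation}\label{cgfup}
\varlimsup_{t\to+\infty}\frac1t\log\E\left(e^{\lambda J[0,t]}\right)\leq f(\lambda),
\end{equation}
an inequality which is trivial for $\lambda\notin\Lambda$.

If $0\in A$, then \eqref{upper} holds because $I(0)=0$. Otherwise $A$ is covered by at most two half-lines $H_j:=\{sj:\ s\geq1\}$ with $j\in A$. For such a $j$, let $(\lambda,\eta)$ be a maximizer in \eqref{I}. Then $\lambda j\geq0$, so $\lambda x\geq\lambda j$ for all $x\in H_j$. Markov's inequality and \eqref{cgfup} give
\[
\varlimsup_{t\to+\infty}\frac1t\log\mu_t(H_j)\leq f(\lambda)-\lambda j\leq\eta-\lambda j=-I(j),
\]
and \eqref{upper} follows.

\smallskip
{\it Proof of \eqref{lower}.} We fix $j\in O$ and show that the left hand side of \eqref{lower} is at least $-I(j)$. For $j=0$ this follows from \eqref{slow}, since $J[0,t]=0$ when $v_1<1/t$.

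For $j\neq0$, let $\lambda,\eta,\alpha,\bar W,\bar D$ be as in Lemma \ref{tilt}. Choose $\theta\in\,]0,1[$ with $\theta j\in O$, and then $\delta\in\,]0,1-\theta[$ with $[\theta j-\delta,\theta j+\delta]\subset O$. Set $n:=\lfloor\theta\alpha t/\bar D\rfloor$ and
\[
B_t:=\big\{\,|W_{2n}-\theta jt|\leq\delta t,\quad |D_{2n}-\theta\alpha t|\leq\delta t\,\big\}.
\]
For large $t$ we have $S_0+D_{2n}\leq S_0+(\theta+\delta)t\leq t$ on $B_t$. If in addition $v_{2n+1}<1/t$, the next crossing is unfinished at time $t$, so that $J[0,t]/t=W_{2n}/t\in O$. By independence and \eqref{slow},
\begin{equation}\label{freeze}
\mu_t(O)\geq c\,t^{-2}\,\bbP(B_t).
\end{equation}
Since $F(\lambda,\eta)=1$, the formula $d\bbQ_n:=e^{\lambda W_{2n}-\eta D_{2n}}\,d\bbP$ defines a probability measure. Under $\bbQ_n$ the first $n$ round trips are i.i.d., with a law that does not depend on $n$ and has mean $(\bar W,\bar D)$. By \eqref{kkt} we have $\frac nt(\bar W,\bar D)\to(\theta j,\theta\alpha)$, so the weak law of large numbers yields $\bbQ_n(B_t)\to1$. Again by \eqref{kkt}, $\lambda j-\alpha\eta=I(j)\geq0$. Hence on $B_t$
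\[
\frac{\lambda W_{2n}-\eta D_{2n}}t\leq\theta(\lambda j-\alpha\eta)+\delta(|\lambda|+\eta)\leq I(j)+\delta(|\lambda|+\eta),
\]
and therefore
\[
\bbP(B_t)\geq\bbQ_n(B_t)\,e^{-t\,[I(j)+\delta(|\lambda|+\eta)]}.
\]
We insert this in \eqref{freeze}, and let $t\to+\infty$ and then $\delta\downarrow0$.

\smallskip
{\it Proof of \eqref{cgf}.} For all $\lambda,j\in\R$ and $\delta>0$,
\[
\E\left(e^{\lambda J[0,t]}\right)\geq e^{t(\lambda j-|\lambda|\delta)}\,\mu_t(]j-\delta,j+\delta[).
\]
Applying \eqref{lower} and letting $\delta\downarrow0$, we get
\[
\varliminf_{t\to+\infty}\frac1t\log\E\left(e^{\lambda J[0,t]}\right)\geq\sup_{j\in\R}\{\lambda j-I(j)\}=f(\lambda).
\]
The equality is the Fenchel-Moreau theorem: a proper, convex, lower semicontinuous function equals the Legendre transform of its Legendre transform \cite[Theorem 12.2]{Rock}. Together with \eqref{cgfup}, this proves \eqref{cgf}.
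\end{proof}

\section{Scaling limit}\label{sec:scaling}

Following \cite{LMZ}, we write $\cF(\lambda,\tau,T)$ and $\cI(j,\tau,T)$ for $f(\lambda)$ and $I(j)$ when $T_L=T+\tau/2$ and $T_R=T-\tau/2$. Recall that $\kappa_T=(T/2\pi)^{1/2}$ and that $\cG$ is defined in \eqref{G}.

\begin{prop}\label{scaling}
Uniformly on compact subsets of $\R\times\R\times\,]0,+\infty[$,
\begin{equation}\label{limF}
\lim_{\gep\downarrow0}\gep^{-2}\cF(\gep\lambda,\gep\tau,T)=\cH(\lambda,\tau,T):=\kappa_T\max(\lambda\tau+\lambda^2T^2,\,0),
\end{equation}
\begin{equation}\label{limI}
\lim_{\gep\downarrow0}\gep^{-2}\cI(\gep j,\gep\tau,T)=\cG(j,\tau,T).
\end{equation}
\end{prop}

\begin{proof}
The function $g(x,y,\eta):=1-xy\,C(x,\eta)\,C(y,\eta)$ is of class $C^1$ for $x,y>0$ and $\eta\geq0$, and
\[
g(x,y,0)=0,\qquad \frac{\partial g}{\partial\eta}(x,y,0)=\sqrt{\pi x/2}+\sqrt{\pi y/2}.
\]
Multiplying the inequality $F(\lambda,\eta)\leq1$ by $(1-\lambda T_L)(1+\lambda T_R)$, we see that for $\lambda\in\Lambda$ and $\eta\geq0$
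\begin{equation}\label{crit}
f(\lambda)\leq\eta\quad\Longleftrightarrow\quad
g(\beta_L-\lambda,\beta_R+\lambda,\eta)\geq\lambda(T_L-T_R)+\lambda^2T_LT_R.
\end{equation}

Let $\gep\downarrow0$ and $(\lambda_\gep,\tau_\gep,T_\gep)\to(\lambda,\tau,T)$, and fix $s\geq0$. We apply \eqref{crit} at the point $(\gep\lambda_\gep,\gep^2s)$, with temperatures $T_\gep\pm\gep\tau_\gep/2$, and divide the two sides of the second inequality by $\gep^2$. By the mean value theorem, the left side tends to
\[
s\,\frac{\partial g}{\partial\eta}(1/T,1/T,0)=\frac s{\kappa_T},
\]
while the right side tends to $\lambda\tau+\lambda^2T^2$. Thus the nonnegative number $\gep^{-2}\cF(\gep\lambda_\gep,\gep\tau_\gep,T_\gep)$ is eventually at most $s$ if $s>\cH(\lambda,\tau,T)$, and eventually larger than $s$ if $s<\cH(\lambda,\tau,T)$. So it converges to $\cH(\lambda,\tau,T)$. As $\cH$ is continuous, this proves \eqref{limF}, uniformly on compact sets.

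Next, we have
\[
\gep^{-2}\cI(\gep j,\gep\tau,T)=\sup_{\lambda\in\R}\big\{\lambda j-\gep^{-2}\cF(\gep\lambda,\gep\tau,T)\big\}.
\]
Given a compact set of parameters $(j,\tau,T)$, choose $R>0$ such that $\lambda j-\cH(\lambda,\tau,T)\leq-1$ at $\lambda=\pm R$ throughout this set. The function in braces is concave in $\lambda$ and vanishes at $0$. By \eqref{limF}, it is negative at $\pm R$ for small $\gep$. Its supremum may therefore be restricted to $[-R,R]$, and the same holds for $\lambda j-\cH(\lambda,\tau,T)$. Hence $\gep^{-2}\cI(\gep j,\gep\tau,T)$ converges uniformly on the compact set to $\sup_\lambda\{\lambda j-\cH(\lambda,\tau,T)\}$.

It remains to compute this supremum. Changing the signs of $\lambda$, $j$ and $\tau$, we may assume $\tau\geq0$. Then $\cH$ vanishes on $[-\tau/T^2,0]$, and outside this interval it coincides with a parabola whose slopes at the two endpoints are $-\kappa_T\tau$ and $\kappa_T\tau$. The supremum is thus attained at $\lambda=0$ if $0\leq j\leq\kappa_T\tau$, at $\lambda=-\tau/T^2$ if $-\kappa_T\tau\leq j\leq0$, and at $\lambda=(j-\kappa_T\tau)/(2\kappa_TT^2)$ if $|j|\geq\kappa_T\tau$. The corresponding values are those in \eqref{G}.
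\end{proof}

We conclude by comparing this with Proposition 4.1 in the arXiv version of \cite{LMZ}. The limits $\cG$ agree for $j\tau\geq0$. For $j\tau<0$, the two branches printed there are $-j\tau/(2T^2)$ and $(j^2+\kappa_T^2\tau^2)/(4\kappa_TT^2)$, which correspond to a Gallavotti-Cohen symmetry with coefficient $\tau/(2T^2)$. However, for the temperatures $T\pm\gep\tau/2$,
\[
\frac{\beta_R-\beta_L}\gep=\frac\tau{T^2-\gep^2\tau^2/4}\longrightarrow\frac\tau{T^2}.
\]
The exact symmetry in Lemma \ref{shape}(1), which is also proved in \cite{LMZ}, therefore requires the values in \eqref{G}. For the same reason, the flat part of $\cH$ ends at $-\tau/T^2$ rather than at $-\tau$, and the branch beyond that point must be read as in \eqref{limF}. Finally, the uniformity stated in \cite{LMZ} has to be understood locally, since $\cF(\gep\lambda,\gep\tau,T)$ is infinite for large $|\lambda|$.

\end{document}
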